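\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\eps{\epsilon}
\def\dif{\mathrm{d}}
\def\mX{\mathbb X}
\def\mY{\mathbb Y}
\def\mR{\mathbb R}
\def\mE{\mathbb E}
\def\mH{\mathbb H}
\def\mD{\mathbb D}
\def\mS{\mathbb S}
\def\CT{\mathbb C_T}
\def\hC{\widehat{\mathbb C}_T}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cY{\mathcal Y}
\def\fT{\mathfrak T}
\def\fL{\mathfrak L}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\begin{document}

\title[Stochastic Volterra equations in Banach spaces]
{Stochastic Volterra Equations in Banach Spaces:
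Well-posedness and Large Deviations under a Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stochastic Volterra equations with locally Lipschitz nonlinearities, either with
operator-valued kernels in an arbitrary separable Banach space, or with the singular
coefficients of X.~Zhang in a $2$-smooth space. We first prove that these equations are well
posed in continuous paths if and only if their two Volterra integrals send bounded adapted
processes to continuous processes. We then show that this qualitative condition alone implies
the Freidlin--Wentzell large deviation principle, in the path space enlarged by a point at
infinity. No compactness, H\"older regularity or non-explosion is assumed. Finally, for scalar
kernels in $2$-smooth spaces we reduce the condition on the noise term to the continuity of one
real Gaussian process, and we give applications to semilinear SPDEs. Two examples show that
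the natural weakenings of the condition are insufficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has three purposes. The first is to decide when the equation
\begin{equation}\label{Eq}
\begin{split}
X_\eps(t)=g(t)&+\int_0^tA\big(t,s,F(s,X_\eps(s))\big)\dif s\\
&+\sqrt\eps\int_0^tB\big(t,s,F(s,X_\eps(s))\big)\dif W(s)
\end{split}
\end{equation}
is well posed, in the continuous paths of a Banach space $\mX$, for all locally Lipschitz $F$.
The second is to prove that the large deviation principle (LDP) then holds with no further
assumption. The third is to make the answer explicit for scalar kernels and for semilinear
stochastic partial differential equations (SPDEs). We treat two classes of coefficients. When
$A$ and $B$ are linear in the last variable, \eqref{Eq} is an equation with operator-valued
kernels, and $\mX$ may be any separable Banach space. When $F(s,x)=x$ and $\mX$ is $2$-smooth,
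\eqref{Eq} is the equation of Zhang \cite{Zh}.

The theory in finite dimensions goes back to Berger and Mizel \cite{BM}, and large deviations
were obtained by Nualart and Rovira \cite{NR}. Zhang constructed maximal continuous solutions
for singular kernels in $2$-smooth spaces \cite[Theorem 3.7]{Zh}. His LDP
\cite[Theorem 4.5]{Zh} needs, in addition, a compactly embedded scale of spaces, extra
regularity of $g,A,B$ in that scale, non-explosion of the solutions, and uniform
non-explosion of all controlled equations. Later, Jacquier and Pannier \cite{JP} allowed
non-Lipschitz coefficients in finite dimensions, and Kalinin \cite{Ka} extended the existence
theory in $2$-smooth spaces to random functional coefficients. The results on continuous paths
in these works, and in \cite{CKP}, require power bounds for the time increments of the kernels.

More is known for evolution equations. Salins, Budhiraja and Dupuis \cite{SBD} proved uniform
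LDPs in Banach spaces for compact semigroups, and Salins \cite{Sa} treated non-compact
semigroups in Hilbert spaces under global Lipschitz conditions. In the variational setting,
Theewis and Veraar \cite{TV} need no compactness. Theewis \cite{Th} also removes coercivity,
assuming instead global well-posedness and a priori bounds for the skeleton and the controlled
equations. These two papers cover gradient noise, which we do not consider. Large deviations
with explosion were studied by Azencott \cite{Az} for diffusions, and by Gautier \cite{Ga} and
Hairer and Weber \cite{HW} for particular SPDEs. We borrow from \cite{HW} the device of adding
one point to the path space.

Our results rest on a single qualitative condition, called {\bf(P)} below: for every bounded
adapted process $Y$, the processes
\[
t\mapsto\int_0^tA(t,s,Y(s))\dif s,\qquad t\mapsto\int_0^tB(t,s,Y(s))\dif W(s)
\]
have continuous versions. Theorem \ref{Exist} says that {\bf(P)} is necessary and sufficient
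for well-posedness. Theorem \ref{Large}, the main result, says that {\bf(P)} implies the LDP in
$C([0,T];\mX)\cup\{\infty\}$. It also shows that the LDP holds in $C([0,T];\mX)$ itself exactly
when no skeleton explodes. In particular, the LDP holds under the hypotheses of Zhang's local
existence theorem, without any of the additional assumptions listed above.

The paper is arranged as follows. In Section 2 we prove that {\bf(P)} automatically gives a
maximal inequality whose constant is small on short time intervals. The proof combines the
category argument of Saks \cite{Sk}, dynamic programming, and stopping arguments in the
tradition of Burkholder and Gundy \cite{BG}. For stochastic convolutions with square
integrable integrands, a related passage from continuity to a maximal inequality appears in
Veraar and van Winden \cite{VW}. Their counterexamples show that continuity can fail for such
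integrands even for analytic semigroups; {\bf(P)} concerns bounded integrands only.

In Section 3 we prove existence and uniqueness. In Section 4 we prove the LDP by the weak
convergence method of \cite{BD}. Compactness of the Cameron--Martin embedding replaces
compactness in the state space. We also show that continuity of the solutions themselves does
not imply the LDP.

In Section 5 we use Talagrand's majorizing measure theorem to characterize {\bf(P)} for scalar
kernels. For instance, the noise kernel $(t-s)^{-1/2}|\log(t-s)|^{-\beta}$ is admissible if and
only if $\beta>1$. In Section 6 we verify {\bf(P)} for the coefficients of \cite{Zh} and for
semilinear SPDEs.

\medskip
\textsc{Convention}: $C$ denotes a positive constant that may vary between occurrences.
Statements in \cite{Zh} are numbered as in its arXiv version of December 2008.

\section{Preliminaries}

\subsection{Volterra integrals in a Banach space}
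Fix $T>0$ and a stochastic basis $(\Omega,\cF,P;(\cF_t))$ satisfying the usual conditions. Let
$W=(W^k)_{k\ge1}$ be independent $(\cF_t)$-Brownian motions, with augmented natural filtration
$(\cF^W_t)$. Let $\mX,\mY$ be separable real Banach spaces, and let $\CT:=C([0,T];\mX)$ with
norm $\|\cdot\|_\infty$. The coefficients
\[
A:[0,T]^2\times\mY\to\mX,\qquad B:[0,T]^2\times\mY\to L(l^2;\mX)
\]
are non-random and vanish for $s>t$. For $\lambda=(t,x^*)\in[0,T]\times\mX^*$ and $f\in\CT$, put
\[
\lambda(f):=\langle f(t),x^*\rangle,\quad
A_\lambda(s,y):=\langle A(t,s,y),x^*\rangle,\quad B_\lambda(s,y):=B(t,s,y)^*x^*\in l^2 .
\]
We fix a sequence $(\lambda_j)$ such that $\|f\|_\infty=\sup_j|\lambda_j(f)|$ for all $f$. It
generates the Borel $\sigma$-field of $\CT$. The first assumption gives a meaning to the scalar
integrals.

\begin{enumerate}[{\bf(A1)}]
\item For each $\lambda$, the maps $A_\lambda,B_\lambda$ are Borel in $s$ and continuous in
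$y$, and for all $R>0$,
\[
\int_0^T\sup_{\|y\|\le R}\big(|A_\lambda(s,y)|+\|B_\lambda(s,y)\|^2\big)\dif s<\infty .
\]
\end{enumerate}

An \emph{input} is a bounded progressively measurable $\mY$-valued process. If uniformly
bounded inputs $Y_n$ converge to $Y$ in $P\otimes\dif s$-measure, then dominated convergence
and Doob's inequality give
\begin{equation}\label{Conv}
\mE\sup_{r\le T}\Big|\int_0^r\big[B_\lambda(s,Y_n(s))-B_\lambda(s,Y(s))\big]\dif W(s)\Big|^2\to0 .
\end{equation}
Likewise, the integrals of $A_\lambda$ converge in $L^1(\Omega)$. Our main condition is the
following.

\begin{enumerate}
\item[{\bf(P)}] For each bounded Borel $y:[0,T]\to\mY$ there is $\cA(y)\in\CT$, and for each
input $Y$ there is a $\CT$-valued random variable $\cB(Y)$, such that for every $\lambda$,
\begin{align*}
\lambda(\cA(y))&=\int_0^TA_\lambda(s,y(s))\dif s,\\
\lambda(\cB(Y))&=\int_0^TB_\lambda(s,Y(s))\dif W(s)\quad\text{a.s.}
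\end{align*}
\end{enumerate}

For an input $Y$ we define $\cA(Y)$ pathwise. The processes $\cA(Y)$ and $\cB(Y)$ are adapted
and a.s.\ unique. They are also \emph{local}: if $Y=Y'$ on $[0,\tau)$ for a stopping time
$\tau\le T$, then $\cA(Y)=\cA(Y')$ and $\cB(Y)=\cB(Y')$ on $[0,\tau]$. All this follows by
testing with the $\lambda$'s and using continuity.

Recall that $\mX$ is $2$-smooth if $\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+C\|y\|^2$ for all $x,y$. In
that case the It\^o integral of a progressive process $\Phi$ with values in the space
$L_2(l^2;\mX)$ of radonifying operators is defined, and by \cite{Se},
\begin{equation}\label{BDG}
\Big\|\int_0^T\Phi\,\dif W\Big\|_{L^p(\Omega;\mX)}\le C\sqrt p\,
\Big\|\Big(\int_0^T\|\Phi(s)\|^2_{L_2(l^2;\mX)}\dif s\Big)^{1/2}\Big\|_{L^p(\Omega)},\quad p\ge2 .
\end{equation}

Let $\mH:=L^2(0,T;l^2)$. Let $\mD_N$ be its closed ball of radius $N$, with the weak topology.

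\begin{lemma}\label{Ctrl}
Assume {\bf(A1)} and {\bf(P)}. For each bounded Borel $y:[0,T]\to\mY$ there is a compact linear
operator $\cG(y,\cdot):\mH\to\CT$ such that
\[
\lambda(\cG(y,h))=\int_0^T\langle B_\lambda(s,y(s)),h(s)\rangle\dif s\quad\text{for all }\lambda .
\]
Moreover, for two such functions $y,y'$ and all $t\le T$,
\begin{equation}\label{GB}
\|\cG(y,h)(t)-\cG(y',h)(t)\|\le2\|h\|_\mH\,\mE\|\cB(y)(t)-\cB(y')(t)\| .
\end{equation}
\end{lemma}

\begin{proof}
The family $(\lambda_j(\cB(y)))_j$ is Gaussian and a.s.\ bounded. By Fernique's theorem,
$\cB(y)\in L^2(\Omega;\CT)$. Set
\[
\cG(y,h):=\mE\Big[\cB(y)\int_0^Th\,\dif W\Big].
\]
It\^o's isometry gives the stated formula. Approximating $\cB(y)$ in $L^2(\Omega;\CT)$ by simple
random variables shows that $\cG(y,\cdot)$ is a norm limit of finite rank operators. Finally,
$\xi:=\lambda(\cB(y)-\cB(y'))$ is centred Gaussian, so $(\mE\xi^2)^{1/2}\le2\mE|\xi|$. Now
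\eqref{GB} follows from the Cauchy--Schwarz inequality, on taking the supremum over
$\|x^*\|\le1$.
\end{proof}

\subsection{A uniform boundedness principle}
Condition {\bf(P)} contains no estimate. The next theorem extracts from it the estimates that
we need.

\begin{theorem}\label{UB}
Assume {\bf(A1)} and {\bf(P)}. For each $R>0$ there is a nondecreasing function
$\theta_R:(0,T]\to[0,\infty)$, with $\theta_R(0+)=0$, that has the following property. Let
$J\subset[0,T]$ be an interval and $\tau\le T$ a stopping time. Let $Y$ be an input bounded by
$R$ that vanishes outside $J$ and on $(0,\tau]$. Then
\[
\|\cA(Y)-\cA(0)\|_\infty\le\theta_R(|J|),\qquad
\mE\|\cB(Y)-\cB(0)\|_\infty\le\theta_R(|J|)\,P(\tau<T).
\]
\end{theorem}

\begin{proof}
Subtracting $A(t,s,0)$ and $B(t,s,0)$, we may assume that $A$ and $B$ vanish at $y=0$. Then
$\cA$ and $\cB$ are additive on inputs with disjoint supports. Fix $R,\eta>0$. We shall find
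$\delta>0$ such that both bounds hold, with $6\eta$ in place of $\theta_R(|J|)$, whenever
$|J|\le\delta$. This is enough, since every interval is a union of at most
$\lceil T/\delta\rceil$ such intervals.

\emph{Step 1: a bound in probability.}
Let $\cY$ be the set of $(\cF^W_t)$-progressive inputs bounded by $R$, modulo null sets, with
the metric $(P\otimes\dif s)\{Y\ne Y'\}$. This space is complete: by the Borel--Cantelli lemma,
a Cauchy sequence has a subsequence that is eventually constant at almost every point.

For $Y\in\cY$, the variable $\cB(Y)$ is $\cF^W_T$-measurable. The space of $\cF_T^W$-measurable
$\CT$-valued variables is separable for convergence in probability. If $(\xi_k)$ is dense in
it, the sets
\[
\cY_k:=\big\{Y\in\cY:\ P(\|\cB(Y)-\xi_k\|_\infty>\eta)\le\tfrac14\big\}
\]
cover $\cY$. They are closed. Indeed, if $\cY_k\ni Y_n\to Y$, then \eqref{Conv} gives
\[
P\Big(\max_{j\le m}|\lambda_j(\cB(Y)-\xi_k)|>\eta\Big)\le\tfrac14
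\]
for every $m$, and we let $m\to\infty$.

By Baire's theorem, some $\cY_k$ contains a closed ball, with centre $Y_0$ and radius
$\delta>0$. Suppose that $|J|\le\delta$ and that $Y\in\cY$ vanishes outside $J$. Then both
$Y_01_{J^c}$ and $Y_01_{J^c}+Y$ lie in this ball. By additivity,
\begin{equation}\label{Half}
P(\|\cB(Y)\|_\infty>2\eta)\le\tfrac12 .
\end{equation}

\emph{Step 2: a conditional estimate.}
Fix such an interval $J$ and an integer $m$. Give $\mR^m$ the maximum norm $|\cdot|$, and set
\begin{align*}
M_r(Y)&:=\Big(\int_0^rB_{\lambda_j}(s,Y(s))\dif W(s)\Big)_{j\le m},\\
\alpha&:=\sup\big\{\mE|M_T(Y)|:\ Y\in\cY,\ Y=0\text{ outside }J\big\}.
\end{align*}
By {\bf(A1)}, $\alpha<\infty$. We claim that for every input $Y$ bounded by $R$ and vanishing
outside $J$, and every $(\cF_t)$-stopping time $\tau\le T$,
\begin{equation}\label{Cond}
\mE|M_T(Y)-M_\tau(Y)|\le\alpha P(\tau<T).
\end{equation}

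Take a partition $0=r_0<\dots<r_n=T$ containing the endpoints of $J$. Suppose first that $\tau$
takes values in the partition, and that on $(r_i,r_{i+1}]$ the input $Y$ equals an
$\cF_{r_i}$-measurable variable with values in a finite set $D_i$. Here $D_i$ lies in the ball
of radius $R$, and $D_i=\{0\}$ for the cells outside $J$. For a constant input $y$, the
increment $\Delta_i(y):=M_{r_{i+1}}(y)-M_{r_i}(y)$ is independent of $\cF_{r_i}$. Define
$1$-Lipschitz functions on $\mR^m$ by
\[
V_n(z):=|z|,\qquad V_i(z):=\max_{y\in D_i}\mE V_{i+1}(z+\Delta_i(y)).
\]
Backward induction gives, for every integrable $\cF_{r_i}$-measurable $z$,
\[
\mE\big[\,|z+M_T(Y)-M_{r_i}(Y)|\ \big|\ \cF_{r_i}\big]\le V_i(z).
\]
Now consider the input $Y^*$ that vanishes up to $r_i$ and, on each later cell
$(r_l,r_{l+1}]$, equals the first maximizer in the definition of $V_l(M_{r_l}(Y^*))$. It belongs
to $\cY$, vanishes outside $J$, and satisfies $\mE|M_T(Y^*)|=V_i(0)$. Hence $V_i(0)\le\alpha$.
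Taking $z=0$ and summing over the events $\{\tau=r_i\}$, $i<n$, proves \eqref{Cond} in this case.

A general $Y$ is a limit in measure of inputs of this kind, along partitions whose mesh tends
to zero. Round $\tau$ up to the next partition point, which does not increase $P(\tau<T)$.
Then \eqref{Cond} follows from \eqref{Conv} and the continuity of $r\mapsto M_r(Y)$.

\emph{Step 3: a bound for $\alpha$.}
Let $Y\in\cY$ vanish outside $J$, and put $\tau:=T\wedge\inf\{r:|M_r(Y)|\ge3\eta\}$. On
$\{\tau<T\}$ we have
\[
\|\cB(Y1_{[0,\tau]})\|_\infty\ge|M_\tau(Y)|=3\eta .
\]
Applying \eqref{Half} to $Y1_{[0,\tau]}$ gives $P(\tau<T)\le\frac12$. By \eqref{Cond},
$\mE|M_T(Y)|\le3\eta+\alpha/2$. Thus $\alpha\le6\eta$, whatever the value of $m$. If $Y$ and
$\tau$ are as in the theorem, then $M_\tau(Y)=0$. Letting $m\to\infty$ in \eqref{Cond} gives
the bound for $\cB$.

\emph{Step 4: the drift.}
Repeat Step 1 for Borel functions $y$ bounded by $R$, with the metric
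$\mathrm{Leb}\{y\ne y'\}$. Use the closed sets $\{y:\|\cA(y)-f_k\|_\infty\le\eta\}$, where
$(f_k)$ is dense in $\CT$. After decreasing $\delta$, we obtain $\|\cA(y)\|_\infty\le2\eta$
whenever $y$ vanishes outside an interval of length at most $\delta$.
\end{proof}

\begin{corollary}\label{Max}
Suppose in addition that $A$ and $B$ are linear in $y$. Let $Y$ be an input that vanishes
outside an interval $J$. If $\|Y(s)\|\le\rho(s)$ for a continuous adapted process $\rho$, then
\[
\mE\|\cA(Y)\|_\infty+\mE\|\cB(Y)\|_\infty\le5\,\theta_1(|J|)\,\mE\sup_{s\le T}\rho(s).
\]
\end{corollary}

\begin{proof}
Write $\rho^*:=\sup_s\rho(s)$. By homogeneity, $\|\cA(Y)\|_\infty\le\theta_1(|J|)\rho^*$
pathwise. For $k\in\mathbb Z$, put
\[
\tau_k:=T\wedge\inf\{s:\rho(s)>2^k\},\qquad Y_k:=Y1_{(\tau_{k-1},\tau_k]} .
\]
Then $\|Y_k\|\le2^k$ and $Y=\sum_kY_k$ almost everywhere. By \eqref{Conv} and Theorem \ref{UB},
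\[
\mE\|\cB(Y)\|_\infty\le\sum_k\mE\|\cB(Y_k)\|_\infty
\le\theta_1(|J|)\sum_k2^kP(\rho^*>2^{k-1})\le4\theta_1(|J|)\mE\rho^* .\qedhere
\]
\end{proof}

\subsection{A criterion for large deviations}
Random variables $Z_\eps$ in a Polish space $(\mS,d)$ satisfy the LDP with \emph{good rate
function} $I$ if the sets $\{I\le a\}$ are compact and, for $O$ open and $K$ closed,
\begin{equation}\label{LDP}
\begin{split}
\liminf_{\eps\to0}\eps\log P(Z_\eps\in O)&\ge-\inf_OI,\\
\limsup_{\eps\to0}\eps\log P(Z_\eps\in K)&\le-\inf_KI .
\end{split}
\end{equation}

In this subsection the basis is the canonical space of $W$ with its augmented filtration. Let
$\mathcal U_N$ be the set of progressive $l^2$-valued processes with paths in $\mD_N$. For
$h\in\mathcal U_N$, put
\[
\Theta^h_\eps(\omega):=\omega+\eps^{-1/2}\int_0^\cdot h(s,\omega)\dif s .
\]
By Girsanov's theorem, the law of $\Theta=\Theta^h_\eps$ is absolutely continuous with respect
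to $P$. Hence composition with $\Theta$ preserves adaptedness, almost sure identities and
convergence in probability. For a progressive $l^2$-valued $\phi$ with square integrable paths,
\begin{equation}\label{Shift}
\Big(\int_0^T\phi\,\dif W\Big)\circ\Theta
=\int_0^T(\phi\circ\Theta)\dif W+\eps^{-1/2}\int_0^T\langle\phi\circ\Theta,h\rangle\dif s\quad\text{a.s.}
\end{equation}
This is clear for step processes and follows in general by approximation.

We use the criterion of Budhiraja and Dupuis \cite[Theorem 4.4]{BD} in the following form; see
\cite[Theorem 3.2]{MSZ}.

\begin{theorem}\label{BDth}
Let $Z_\eps$ be $\mS$-valued random variables on the canonical space, and let $Z_0:\mH\to\mS$.
Suppose that, for every $N$, the map $Z_0$ is continuous on $\mD_N$ and
\[
\lim_{\eps\to0}\sup_{h\in\mathcal U_N}\mE\big[1\wedge d(Z_\eps\circ\Theta^h_\eps,Z_0(h))\big]=0 .
\]
Then $Z_\eps$ satisfies the LDP with good rate function
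$I(f)=\frac12\inf\{\|h\|_\mH^2:Z_0(h)=f\}$.
\end{theorem}

\section{Abstract stochastic Volterra equations}

In this section $g$ is a continuous adapted $\mX$-valued process and $\eps\in[0,1]$. Besides
{\bf(A1)}, we use the following assumptions.

\begin{enumerate}
\item[{\bf(A2)}] The map $F:[0,T]\times\Omega\times\mX\to\mY$ is progressive for each fixed
$x$. For each $n$ there is $C_n\ge1$ such that, for all $s,\omega$ and $\|x\|,\|x'\|\le n$,
\[
\|F(s,\omega,x)\|\le C_n,\qquad\|F(s,\omega,x)-F(s,\omega,x')\|\le C_n\|x-x'\| .
\]
\item[{\bf(A3)}] One of the following holds.

(a) $A$ and $B$ are linear in $y$.

(b) $\mX$ is $2$-smooth, and $A,B$ are Borel maps into $\mX$ and $L_2(l^2;\mX)$. For each $R$
there is a kernel $\kappa_R\ge0$ such that, for every $t$, almost every $s\le t$, and all
$\|y\|,\|y'\|\le R$,
\begin{align*}
\|A(t,s,y)-A(t,s,y')\|&\le\kappa_R(t,s)\|y-y'\|,\\
\|B(t,s,y)-B(t,s,y')\|^2_{L_2(l^2;\mX)}&\le\kappa_R(t,s)\|y-y'\|^2 .
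\end{align*}
Moreover, $\bar\kappa_R(\delta):=\sup_t\int_{(t-\delta)^+}^t\kappa_R(t,s)\dif s$ satisfies
$\bar\kappa_R(T)<\infty$ and $\bar\kappa_R(0+)=0$.
\end{enumerate}

Case (b) is the Lipschitz condition {\bf(H3)$'$} of \cite{Zh}. Case (a) imposes no geometric
condition on $\mX$, and no bound on the kernels beyond {\bf(A1)}.

\subsection{A contraction estimate}
For a continuous process $Z$, real or $\mX$-valued, and $0<b\le T$, put
\[
[Z]_b:=\begin{cases}\mE\sup_{t\le b}\|Z(t)\|&\text{in case (a)},\\
\sup_{t\le b}(\mE\|Z(t)\|^2)^{1/2}&\text{in case (b)}.\end{cases}
\]
We set $[Z]_0:=0$. For non-random $Z$, both expressions equal $\sup_{t\le b}\|Z(t)\|$.

\begin{lemma}\label{Lip}
Assume {\bf(A1)}, {\bf(A3)} and {\bf(P)}, and let $R,c>0$. There are an integer $k$ and
$\mu\in(0,1)$ such that the norm $\tn Z:=\sum_{i=1}^k\mu^i[Z]_{iT/k}$ has the following
property. Let $Y,Y'$ be inputs bounded by $R$, with $\|Y-Y'\|\le\rho$ for a continuous adapted
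process $\rho$. Then
\begin{equation}\label{Lip1}
\tn{\cA(Y)-\cA(Y')}+\tn{\cB(Y)-\cB(Y')}\le c\,\tn\rho .
\end{equation}
If $Y,Y',\rho$ are non-random, then also
\begin{equation}\label{Lip2}
\tn{\cG(Y,h)-\cG(Y',h)}\le2c\,\|h\|_\mH\,\tn\rho .
\end{equation}
\end{lemma}

\begin{proof}
We first find a nondecreasing finite function $\vartheta$, with $\vartheta(0+)=0$, such that
for $0\le a<b\le T$,
\begin{equation}\label{Split}
[\cA(Y)-\cA(Y')]_b+[\cB(Y)-\cB(Y')]_b\le\vartheta(T)[\rho]_a+\vartheta(b-a)[\rho]_b .
\end{equation}

In case (a), split $Y-Y'$ into its restrictions to $(0,a]$, $(a,b]$ and $(b,T]$. The last one
has no effect before time $b$. Apply Corollary \ref{Max} to the first two, with
$\rho(\cdot\wedge a)$ and $\rho(\cdot\wedge b)$. This gives \eqref{Split} with
$\vartheta=5\theta_1$.

In case (b), the two differences at time $t\le b$ are a Bochner integral and an It\^o integral.
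By Minkowski's inequality and \eqref{BDG}, their $L^2(\Omega;\mX)$-norms are at most
\[
\int_0^t\kappa_R(t,s)(\mE\rho(s)^2)^{1/2}\dif s\quad\text{and}\quad
C\Big(\int_0^t\kappa_R(t,s)\,\mE\rho(s)^2\dif s\Big)^{1/2}.
\]
Splitting the integrals at $a\wedge t$ gives \eqref{Split} with
$\vartheta=\bar\kappa_R+C\sqrt{\bar\kappa_R}$.

Choose $k$ and $\mu$ with $\vartheta(T/k)\le c/2$ and $\mu\vartheta(T)\le c/2$. Take
$a=(i-1)T/k$ and $b=iT/k$ in \eqref{Split}, multiply by $\mu^i$, and sum over $i$. This proves
\eqref{Lip1}. By \eqref{GB}, for non-random inputs,
\[
[\cG(Y,h)-\cG(Y',h)]_b\le2\|h\|_\mH[\cB(Y)-\cB(Y')]_b ,
\]
and \eqref{Lip2} follows.
\end{proof}

\subsection{Existence and uniqueness}
The following definition does not presuppose {\bf(P)}.

\begin{definition}
Let $\tau\le T$ be a stopping time. A continuous adapted process $Z$ \emph{solves} \eqref{Eq} on
$[0,\tau]$ if, for every $\lambda=(t,x^*)$, almost surely on $\{t\le\tau\}$,
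\[
\lambda(Z-g)=\int_0^tA_\lambda\big(s,F(s,Z(s))\big)\dif s
+\sqrt\eps\int_0^tB_\lambda\big(s,F(s,Z(s))\big)\dif W(s).
\]
A \emph{maximal solution} consists of a stopping time $\zeta$ with values in
$(0,T]\cup\{\infty\}$ and a continuous adapted process $X$ on $[0,T]\cap[0,\zeta)$, with two
properties. First, $X$ is unbounded on the event $\{\zeta\le T\}$. Second, for each $n$,
$X(\cdot\wedge\tau_n)$ solves \eqref{Eq} on $[0,\tau_n]$, where
$\tau_n:=T\wedge\inf\{t:\|X(t)\|\ge n\}$.
\end{definition}

\begin{theorem}\label{Exist}
Assume {\bf(A1)} and {\bf(A3)}. The following are equivalent.
\begin{enumerate}[(i)]
\item Condition {\bf(P)} holds.
\item For every $\eps\in[0,1]$, and every $F$ satisfying {\bf(A2)} with $C_n$ independent of
$n$, equation \eqref{Eq} with $g=0$ has a solution on $[0,T]$.
\end{enumerate}
When they hold, \eqref{Eq} has a unique maximal solution $(X_\eps,\zeta_\eps)$ for every
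$\eps\in[0,1]$, every continuous adapted $g$, and every $F$ satisfying {\bf(A2)}.
\end{theorem}

\begin{proof}
Assume (ii). Take $\eps=0$ and $F(s,\omega,x)=y(s)$. The solution is a.s.\ constant, because
each $\lambda_j$ of it is, and it provides $\cA(y)$. Next take $\eps=1$ and
$F(s,\omega,x)=Y(s,\omega)$. Subtracting $\cA(Y)$ from the solution provides $\cB(Y)$.

Assume now {\bf(P)}. Let $\pi_nx:=x\min(1,n/\|x\|)$, which is $2$-Lipschitz. For a progressive
$\mX$-valued process $Z$, put
\[
F_n(Z)(s):=F(s,\pi_nZ(s)),\qquad\Psi_nZ:=g+\cA(F_n(Z))+\sqrt\eps\,\cB(F_n(Z)).
\]
Use Lemma \ref{Lip} with $R=C_n$ and $c=1/(4C_n)$. Since $F_n$ is bounded,
$\tn{\Psi_nZ-\Psi_nZ'}$ is always finite. For continuous adapted $\rho$,
\begin{equation}\label{Contr}
\|Z-Z'\|\le\rho\quad\Longrightarrow\quad\tn{\Psi_nZ-\Psi_nZ'}\le\tfrac12\tn\rho .
\end{equation}

Let $Z_0:=\Psi_n0$ and $Z_{k+1}:=\Psi_nZ_k$. By \eqref{Contr},
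$\sum_k\tn{Z_{k+1}-Z_k}<\infty$. Hence $Z_k(t)$ converges a.s.\ for each $t$. Let $Z$ be the
limit where it exists, and zero elsewhere; this process is progressive. By \eqref{Conv} and its
analogue for the drift, $\lambda(Z_{k+1})\to\lambda(\Psi_nZ)$ in probability for every
$\lambda$. Thus $X_{\eps,n}:=\Psi_nZ$ is a continuous modification of $Z$, and
$X_{\eps,n}=\Psi_nX_{\eps,n}$. If $C_n$ is independent of $n$, the same argument works without
$\pi_n$ and proves (ii).

We next prove local uniqueness. Let $Z$ be continuous and adapted, with $Z=\Psi_nZ$ on
$[0,\tau]$. Put
\[
Z':=Z1_{[0,\tau]}+X_{\eps,n}1_{(\tau,T]},\qquad\rho:=\|\Psi_nZ'-X_{\eps,n}\| .
\]
By locality, $\Psi_nZ'=Z$ on $[0,\tau]$. So $\|Z'-X_{\eps,n}\|\le\rho$ on all of $[0,T]$. Now
\eqref{Contr} gives $\tn\rho\le\frac12\tn\rho<\infty$. Hence $\rho=0$, and $Z=X_{\eps,n}$ on
$[0,\tau]$.

Let $\sigma_n:=\inf\{t\le T:\|X_{\eps,n}(t)\|\ge n\}$, with $\inf\emptyset=\infty$. For $m>n$,
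the process $X_{\eps,m}$ satisfies $Z=\Psi_nZ$ until its norm first reaches $n$. By local
uniqueness, this happens at time $\sigma_n$, and $X_{\eps,m}=X_{\eps,n}$ on
$[0,\sigma_n\wedge T]$. Therefore
\[
\zeta_\eps:=\lim_n\sigma_n,\qquad X_\eps:=X_{\eps,n}\ \text{ on }[0,\sigma_n\wedge T]
\]
define a maximal solution. By the same argument, any maximal solution agrees with $X_{\eps,n}$
until its norm reaches $n$. This proves uniqueness.
\end{proof}

\section{Large deviations for stochastic Volterra equations}

Throughout this section, {\bf(A1)}--{\bf(A3)} and {\bf(P)} hold, and $g$ and $F$ are non-random.
Condition {\bf(P)} passes to the filtration $(\cF_t^W)$, and the Picard iterates above are
adapted to it. We may therefore work on the canonical space of $W$.

Let $\hC:=\CT\cup\{\infty\}$, where the added point has norm $+\infty$ and lies at infinite norm
distance from every path. Put $w(f):=(1+\|f\|_\infty)^{-1}$ and
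\[
d(f,f'):=\min\big\{\|f-f'\|_\infty,\ w(f)+w(f')\big\}.
\]
Since $w$ is $1$-Lipschitz, $d$ is a metric. The set $\CT$ is open and carries its usual
topology, and $f_k\to\infty$ means $\|f_k\|_\infty\to\infty$. Along a $d$-Cauchy sequence, $w$
converges. If the limit is $0$, the sequence tends to $\infty$; otherwise it is Cauchy in norm.
So $\hC$ is Polish.

We regard $X_\eps$ as an element of $\hC$, equal to $\infty$ on $\{\zeta_\eps\le T\}$. Either
$X_\eps=X_{\eps,n}$, or both have norm at least $n$. Hence
\begin{equation}\label{Cut}
d(X_\eps,X_{\eps,n})\le2/n\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{Skel}
For $f\in\CT$ and $h\in\mD_N$, the equation
\[
x=f+\cA(F_n(x))+\cG(F_n(x),h)
\]
has a unique solution $S_n(f,h)\in\CT$. It satisfies
\begin{equation}\label{Stab}
\|S_n(f,h)-S_n(f',h)\|_\infty\le C_{n,N}\|f-f'\|_\infty ,
\end{equation}
and $S_n(f,\cdot)$ is continuous on $\mD_N$.
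\end{lemma}

\begin{proof}
Use Lemma \ref{Lip} with $R=C_n$ and $c^{-1}=4C_n(1+2N)$. The right side of the equation is then
a $\frac12$-contraction of $\CT$, for an equivalent norm that does not depend on $f$ or
$h\in\mD_N$. This gives existence, uniqueness and \eqref{Stab}.

If $x=S_n(f,h)$ and $h'\in\mD_N$, then also $x=S_n\big(f+\cG(F_n(x),h-h'),h'\big)$. Therefore
\[
\|S_n(f,h)-S_n(f,h')\|_\infty\le C_{n,N}\|\cG(F_n(x),h-h')\|_\infty .
\]
The operator $\cG(F_n(x),\cdot)$ is compact by Lemma \ref{Ctrl}. So the right side tends to zero
as $h'\to h$ weakly in $\mD_N$.
\end{proof}

For $h\in\mH$, consider the skeleton equation, again tested against each $\lambda$:
\begin{equation}\label{Sk}
\begin{split}
x(t)=g(t)&+\int_0^tA\big(t,s,F(s,x(s))\big)\dif s\\
&+\int_0^tB\big(t,s,F(s,x(s))\big)h(s)\dif s .
\end{split}
\end{equation}
By Lemma \ref{Skel} it has at most one solution in $\CT$. Let $X^h$ be that solution if it
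exists, and $X^h:=\infty$ otherwise. If either $X^h$ or $S_n(g,h)$ has norm less than $n$, the
two coincide. Hence
\begin{equation}\label{Cut2}
d(X^h,S_n(g,h))\le2/n .
\end{equation}

\begin{lemma}\label{Close}
For all $n,N$ there is a constant $C'_{n,N}$ such that, for $\eps\in(0,1]$ and
$h\in\mathcal U_N$,
\[
\mE\,d(X_\eps\circ\Theta^h_\eps,X^h)\le4/n+C'_{n,N}\sqrt\eps .
\]
\end{lemma}

\begin{proof}
Put $Z:=X_{\eps,n}\circ\Theta^h_\eps$ and $Y:=F_n(Z)$. Then $Y$ is an input bounded by $C_n$.
Apply $\lambda_j$ to the identity $X_{\eps,n}=\Psi_nX_{\eps,n}$, compose with $\Theta^h_\eps$,
and use \eqref{Shift}. We obtain, almost surely,
\[
Z=g+\sqrt\eps\,\cB(Y)+\cA(F_n(Z))+\cG(F_n(Z),h),
\]
where $\cG$ is evaluated pathwise. In other words, $Z=S_n(g+\sqrt\eps\,\cB(Y),h)$. By
\eqref{Stab} and Theorem \ref{UB} with $\tau=0$,
\[
\mE\|Z-S_n(g,h)\|_\infty\le C_{n,N}\sqrt\eps\,\big(\mE\|\cB(0)\|_\infty+\theta_{C_n}(T)\big).
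\]
Here $\mE\|\cB(0)\|_\infty<\infty$ by Fernique's theorem. It remains to use \eqref{Cut} and
\eqref{Cut2}.
\end{proof}

Define
\[
I(f):=\tfrac12\inf\big\{\|h\|^2_\mH:\ X^h=f\big\},\qquad f\in\hC .
\]
We can now prove the main result.

\begin{theorem}\label{Large}
Assume {\bf(A1)}--{\bf(A3)} and {\bf(P)}, with $g\in\CT$ and $F$ non-random.
\begin{enumerate}[(i)]
\item The family $X_\eps$ satisfies the LDP in $\hC$ with good rate function $I$.
\item Suppose that \eqref{Sk} has a solution in $\CT$ for every $h\in\mH$. Then
$\eps\log P(\zeta_\eps\le T)\to-\infty$, the level sets of $I$ are compact in $\CT$, and
\eqref{LDP} holds for the open and closed subsets of $\CT$.
\item Conversely, suppose that $X_\eps\in\CT$ a.s.\ and that $X_\eps$ satisfies the LDP in $\CT$
with some good rate function. Then \eqref{Sk} has a solution in $\CT$ for every $h\in\mH$.
\end{enumerate}
\end{theorem}

\begin{proof}
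By \eqref{Cut2} and Lemma \ref{Skel}, the map $h\mapsto X^h$ is a uniform limit of continuous
maps on $\mD_N$, so it is continuous there. In Lemma \ref{Close}, let $\eps\to0$ and then
$n\to\infty$. Theorem \ref{BDth} now gives (i).

The hypothesis of (ii) says that $I(\infty)=+\infty$. Open subsets of $\CT$ are open in $\hC$.
If $K\subset\CT$ is closed, possibly empty, then $K\cup\{\infty\}$ is closed in $\hC$. So (ii)
follows from (i).

For (iii), apply the lower bound in (i) to the neighbourhood $\{\|f\|_\infty>R\}$ of $\infty$.
For every $R$ this gives
\[
\liminf_{\eps\to0}\eps\log P(\|X_\eps\|_\infty\ge R)\ge-I(\infty).
\]
A good rate function on $\CT$ has bounded level sets. Hence the assumed upper bound forces the
left side to tend to $-\infty$ as $R\to\infty$, and $I(\infty)=+\infty$.
\end{proof}

\begin{remark}
In case (a) of {\bf(A3)}, the norm in Lemma \ref{Lip} does not depend on $R$. Suppose that
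$\|F(s,x)\|\le C(1+\|x\|)$. Taking $Y'=0$ and $c$ small in that lemma bounds
$\|S_n(g,h)\|_\infty$ and $\mE\|X_{\eps,n}\|_\infty$ uniformly in $n$. So neither the skeletons
nor the solutions explode, and the LDP holds in $\CT$.
\end{remark}

One might hope to replace {\bf(P)} in Theorem \ref{Large} by the continuity of the solutions of
the given equation. This is impossible, even for bounded Lipschitz coefficients in the plane.

\begin{example}\label{Ex1}
Let $T=2$, $\mX=\mY=\mR^2$, $F(s,x)=x$, $g=0$ and $A=0$. We use only the Brownian motion $W^1$.
For $n\ge1$, let $J_n$ and $J_n'$ be the left and right halves of $[2-2^{1-n},2-2^{-n})$. Divide
$J_n$ into $m_n$ equal cells. Choose a kernel $k_n(t,s)$, bounded by $1$ and zero outside
$J_n'\times J_n$, that is continuous in $t$ and constant in $s$ on each cell. We require its
vector of cell values to pass through every point of $\{-1,1\}^{m_n}$ as $t$ varies.

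The process $G_n(t):=\int k_n(t,s)\dif W^1(s)$ is continuous. Its supremum is the sum of the
absolute increments of $W^1$ over the cells. We can therefore fix $m_n$ so large that
$P(\|G_n\|_\infty\ge n^3)\ge\frac12$. For $s\le t$, put
\[
B(t,s,x):=\Big(1_{\{s\le1\}},\ \sum_nk_n(t,s)\big(\tfrac1n-|x_1|\big)^+\Big).
\]
This coefficient is bounded and $1$-Lipschitz in $x$, so {\bf(A1)}--{\bf(A3)} hold. The solution
is
\[
X_\eps(t)=\sqrt\eps\,\Big(W^1(t\wedge1),\ \sum_n\big(\tfrac1n-\sqrt\eps\,|W^1(1)|\big)^+G_n(t)\Big).
\]
The sum has finitely many nonzero terms a.s., so $X_\eps$ is continuous. Every skeleton is
continuous on $[0,2]$ as well. Indeed, the continuous functions $t\mapsto\int k_n(t,s)h^1(s)\dif s$
are supported in the disjoint intervals $J_n'$ and tend to zero uniformly.

Now take $n=\lceil1/\eps\rceil$. The events $\{\sqrt\eps\,|W^1(1)|\le1/(2n)\}$ and
$\{\|G_n\|_\infty\ge n^3\}$ are independent, and their intersection has probability at least
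$\sqrt\eps/C$. On it, $\|X_\eps\|_\infty\ge\frac12\eps^{-3/2}$. Thus
\[
\eps\log P(\|X_\eps\|_\infty\ge R)\to0\quad\text{for every }R,
\]
and no LDP with a good rate function holds in $\CT$.
\end{example}

\section{Application to scalar kernels}

Let $\mX\ne\{0\}$ be $2$-smooth. Let $k_1,k_2$ be real kernels that vanish for $s>t$, with
$k_1(t,\cdot)\in L^1(0,T)$ and $k_2(t,\cdot)\in L^2(0,T)$ for every $t$. Consider
\begin{equation}\label{Sc}
\begin{split}
X_\eps(t)=g(t)&+\int_0^tk_1(t,s)b(s,X_\eps(s))\dif s\\
&+\sqrt\eps\int_0^tk_2(t,s)\sigma(s,X_\eps(s))\dif W(s).
\end{split}
\end{equation}
This is \eqref{Eq} with $\mY=\mX\times L_2(l^2;\mX)$ and $F=(b,\sigma)$. Assumptions {\bf(A1)}
and {\bf(A3)}(a) hold. Put
\[
G(t):=\int_0^tk_2(t,s)\dif W^1(s).
\]

\begin{theorem}\label{Scalar}
The following are equivalent.
\begin{enumerate}[(i)]
\item The map $t\mapsto k_1(t,\cdot)$ is weakly continuous in $L^1(0,T)$, and the real Gaussian
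process $G$ has a continuous modification.
\item Condition {\bf(P)} holds.
\item For $g=0$, $\eps=1$, and all non-random bounded Borel $b,\sigma$ that are Lipschitz in $x$
uniformly in $s$, equation \eqref{Sc} has a continuous solution on $[0,T]$.
\end{enumerate}
In that case Theorems \ref{Exist} and \ref{Large} apply to \eqref{Sc}.
\end{theorem}

\begin{proof}
Theorem \ref{Exist} shows that (ii) implies (iii). Assume (iii) and fix $0\ne x_0\in\mX$. The
choice $b=\phi(s)x_0$, $\sigma=0$, with $\phi$ bounded, gives the first part of (i). The choice
$b=0$, $\sigma e=e_1x_0$ for $e\in l^2$, gives the second.

Assume (i). The set $\{k_1(t,\cdot):t\le T\}$ is weakly compact in $L^1$, hence uniformly
integrable. The function $t\mapsto\int k_1(t,s)y(s)\dif s$ is continuous for simple
$\mX$-valued $y$. A bounded Borel $y$ is a bounded limit in measure of simple functions, and
the corresponding integrals converge uniformly in $t$. This proves {\bf(P)} for the drift.

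Let $Y$ be a progressive $L_2(l^2;\mX)$-valued process bounded by $R$. For $u\in L^2(0,T)$, put
$Z_u:=\int_0^TuY\dif W$ and $G_u:=\int_0^Tu\,\dif W^1$. By \eqref{BDG},
\[
P\big(\|Z_u-Z_{u'}\|>CRr\|u-u'\|_{L^2}\big)\le2e^{-r^2},\qquad r>0 .
\]
Let $U\subset L^2(0,T)$ be finite, with $0\in U$, and let $\gamma_2(U)$ be Talagrand's
functional for the $L^2$ distance. Then
\begin{equation}\label{Chain}
\mE\max_{u\in U}\|Z_u\|\le CR\,\gamma_2(U)\le CR\,\mE\max_{u\in U}G_u .
\end{equation}
The first inequality is the generic chaining bound for processes in a normed space with the
above tails \cite[Theorem 3.2]{Di}. The second is the majorizing measure theorem
\cite[Theorem 2.4.1]{Ta}.

Write $Z(t):=Z_{k_2(t,\cdot)}$, and let $D\subset[0,T]$ be countable and dense. Apply
\eqref{Chain} to finite sets of differences $k_2(t,\cdot)-k_2(t',\cdot)$. By monotone
convergence,
\[
\mE\sup_{t,t'\in D,\ |t-t'|\le\delta}\|Z(t)-Z(t')\|
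\le CR\,\mE\sup_{|t-t'|\le\delta}|G(t)-G(t')| .
\]
The right side tends to zero with $\delta$, by Fernique's theorem and dominated convergence. So
$Z$ is a.s.\ uniformly continuous on $D$. The process $G$ is continuous in $L^2(\Omega)$, and
hence so is $Z$, by \eqref{BDG}. The continuous extension of $Z|_D$ is therefore a modification
of $Z$.
\end{proof}

For earlier chaining estimates for parametrized stochastic integrals in $2$-smooth spaces, see
Cox and van Winden \cite{CW}.

\begin{example}
Let $k_2(t,s)=k(t-s)$, where $k\in L^2(0,T)$ is positive and nonincreasing. Put
$v(r):=\int_0^rk(s)^2\dif s$. Since $(k(s)-k(s+r))^2\le k(s)^2-k(s+r)^2$, we have
\[
v(r)\le\mE|G(t+r)-G(t)|^2\le2v(r).
\]
Extend $k$ by zero beyond $T$. The stationary moving average with kernel $k$ satisfies the same
bounds. Dudley's entropy condition is sufficient for continuity of $G$. It is also necessary,
by the Sudakov--Fernique comparison and Fernique's theorem on stationary processes; see
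\cite[Chapters 3, 11, 13]{LT}. For the distance $\sqrt{v(|t-t'|)}$, this condition reads
\[
\int_{0+}\frac{\sqrt{v(r)}}{r\sqrt{\log(1/r)}}\,\dif r<\infty .
\]
If $k(r)=r^{-1/2}|\log r|^{-\beta}$ near zero, with $\beta>\frac12$, it holds exactly when
$\beta>1$. These kernels lie in no $L^p$ with $p>2$, and their increments satisfy no power
bound. The singularity in \cite[Example 3.2]{Zh} is the borderline case $\beta=1$.
\end{example}

Theorem \ref{Scalar} shows that, for scalar kernels, {\bf(P)} may be tested on non-random
inputs. This fails for operator-valued kernels, even when $\mX=\mR$.

\begin{example}
Let $\mY$ be the $l^1$ space indexed by finite words in the letters $\pm1$, and let $A=0$. Use
$W^1$ and the intervals and cells of Example \ref{Ex1}, now with $m_n=8^n$. For
$\eta\in\{-1,1\}^{m_n}$, put
\[
B_\eta(s,y):=\eta_i\,y_{(\eta_1,\dots,\eta_{i-1})}\quad\text{for $s$ in the $i$-th cell of }J_n,
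\]
and $B_\eta(s,y):=0$ for $s\notin J_n$. As $t$ runs through $J_n'$, let $B(t,\cdot,\cdot)$
interpolate piecewise linearly from $0$, through all the $B_\eta$, back to $0$. For other $t$,
put $B=0$. Then {\bf(A1)} and {\bf(A3)}(a) hold.

Let $y$ be non-random and bounded by $1$. Give a word $v$ of length $i-1$ the weight
$\int y_v(s)^2\dif s$, the integral being over the $i$-th cell of $J_n$. The total weight is at
most $|J_n|$. So at most $m_n|J_n|/r^2$ words have weight above $r^2/m_n$. The last such initial
segment of $\eta$, if there is one, together with the following letter, determines
$B_\eta(\cdot,y(\cdot))$ up to $2r$ in $L^2$. The covering number at scale $2r$ is thus at most
$1+2m_n|J_n|/r^2$. Dudley's bound gives
\[
\mE\sup_{t\in J_n'}\Big|\int B(t,s,y(s))\dif W^1(s)\Big|\le C\sqrt{n2^{-n}} .
\]
These bounds are summable, so the integral is continuous on $[0,2]$.

Now let $Y$ be, on the $i$-th cell of $J_n$, the unit vector indexed by the signs of the
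increments of $W^1$ over the preceding $i-1$ cells. The supremum of the integral over $J_n'$ is
at least the sum of the absolute increments over all cells. This sum has mean of order $2^n$ and
variance at most $1$. The integral is therefore a.s.\ unbounded, and {\bf(P)} fails.
\end{example}

\section{Application to singular coefficients and SPDEs}

Let $\mY=\mX$ be $2$-smooth and $F(s,x)=x$. For non-random coefficients, the hypotheses
{\bf(H2)$'$}--{\bf(H4)$'$} of \cite[Theorem 3.7]{Zh} consist of {\bf(A3)}(b) and the following
bounds. For each $R$, all $\|x\|\le R$ and $s<t<t'$,
\begin{gather*}
\|A(t,s,x)\|+\|B(t,s,x)\|^2_{L_2(l^2;\mX)}\le\kappa_{1,R}(t,s),\\
\|A(t',s,x)-A(t,s,x)\|+\|B(t',s,x)-B(t,s,x)\|^2_{L_2(l^2;\mX)}\le\nu_R(t',t,s),
\end{gather*}
where, for some $\beta>1$ and $\gamma>0$,
\[
\sup_t\int_0^t\kappa_{1,R}(t,s)^\beta\dif s<\infty,\qquad
\int_0^t\nu_R(t',t,s)\dif s\le C|t'-t|^\gamma .
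\]

In \cite{Zh} the time interval is $\mR_+$, and the suprema over $t$ are essential suprema. This
makes no difference. For an exceptional $t$, choose non-exceptional $t_n\downarrow t$ so fast
that $\nu_R(t_n,t,s)\to0$ for almost every $s$. Replace $\kappa_R(t,s)$ by
$\liminf_n\kappa_R(t_n,s)$, do the same for $\kappa_{1,R}$, and use Fatou's lemma.

\begin{corollary}\label{Zhang}
Under {\bf(H2)$'$}--{\bf(H4)$'$}, all conclusions of Theorem \ref{Large} hold for every
$g\in\CT$.
\end{corollary}

\begin{proof}
Only {\bf(P)} needs to be checked. By H\"older's inequality,
\[
\int_t^{t'}\kappa_{1,R}(t',s)\dif s\le C|t'-t|^{1-1/\beta}.
\]
Put $\gamma':=\min(\gamma,1-1/\beta)$. For every input, the drift integral is
$\gamma'$-H\"older continuous. By \eqref{BDG}, the stochastic integral is $\gamma'/2$-H\"older
continuous in every $L^p(\Omega;\mX)$. Kolmogorov's criterion applies.
\end{proof}

Thus the assumptions {\bf(H1)$''$}, {\bf(H2)$''$}, {\bf(C1)} and {\bf(C2)} of
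\cite[Theorem 4.5]{Zh} can be deleted, as can the non-explosion of $X_\eps$. The uniform bound
{\bf(C3)} can be replaced by solvability of each skeleton equation, which is necessary by
Theorem \ref{Large}(iii).

Finally, consider mild solutions of
\begin{equation}\label{SPDE}
\dif X_\eps=\big[-\fL X_\eps+b(t,X_\eps)\big]\dif t+\sqrt\eps\,\sigma(t,X_\eps)\dif W,
\qquad X_\eps(0)=x_0,
\end{equation}
where $b,\sigma$ are non-random and $-\fL$ generates a $C_0$-semigroup $\fT_t$ on a $2$-smooth
space $\mX$.

\begin{corollary}
The conclusions of Theorem \ref{Large} hold for \eqref{SPDE} in each of the following cases.
\begin{enumerate}[(i)]
\item The semigroup is arbitrary, $x_0\in\mX$, and $F=(b,\sigma)$ satisfies {\bf(A2)} with
$\mY=\mX\times L_2(l^2;\mX)$.
\item The semigroup is analytic and the local assumptions {\bf(M1)}, {\bf(M2)} of
\cite[Theorem 6.1]{Zh} hold. Here $x_0\in\mX_\alpha$, and paths take values in the space
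$\mX_\alpha=D(\fL^\alpha)$ of that theorem.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we are in case (a) of {\bf(A3)}. The convolution of $\fT$ with a bounded function is
continuous. The stochastic convolution of a bounded progressive process is continuous by the
factorization method \cite{DKZ,Br}. Hence {\bf(P)} holds.

In (ii), the proof of \cite[Theorem 6.1]{Zh} verifies {\bf(H2)$'$}--{\bf(H4)$'$} for the
equation satisfied by $\fL^\alpha X_\eps$. Apply Corollary \ref{Zhang}.
\end{proof}

\begin{remark}
Case (ii) contains the stochastic Navier--Stokes equations of \cite[Section 9.1]{Zh}, in every
dimension $d\ge2$ and also on the whole space. Their maximal strong solutions therefore satisfy
the LDP of Theorem \ref{Large}(i), whether or not they explode. The corresponding LDP in
\cite{Zh} concerns bounded two-dimensional domains and the two-dimensional torus.
\end{remark}

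\end{document}
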